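\documentclass[prb,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathrm{T}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title{Optimal pooling of time slices from driven nonequilibrium processes:
closed-form weights, efficient estimators, and application to single-molecule pulling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weighting trajectories by their work recovers equilibrium averages from any time slice of a driven process.
Because the slices are correlated, existing methods pool them either with heuristic weights, which are inefficient, or with covariance matrices across time, which are hard to estimate.
We show that these matrices are unnecessary when the recorded variable is Markovian.
The information is then a sum of single-slice terms, and the optimal weights follow in closed form.
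For binned data and for one-dimensional Brownian pulling, we construct estimators that remain consistent in the presence of hidden degrees of freedom and, in the Markovian case, have the least asymptotic variance compatible with such robustness.
An iterative extension approaches the corresponding bound for bidirectional data.
In a dragged harmonic trap, the optimal weights favor particles ahead of the trap, opposite to the lag, and the standard balance heuristic loses a factor exponential in the squared lag.
\end{abstract}

\maketitle

\section{Introduction}

A system pulled at finite speed trails behind its instantaneous equilibrium state.
Weighting each trajectory exponentially by its work removes this lag exactly,\cite{Jarzynski,Crooks,Neal} so every time slice supplies an estimate of any equilibrium average.
Since trajectories are expensive, one would like to combine these estimates as well as possible.

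Hummer and Szabo\cite{HS} combined them for the potential of mean force (PMF).
Minh and Chodera\cite{MC} recognized their weights as the balance heuristic of multiple importance sampling\cite{Veach} and extended the method to arbitrary averages, with unidirectional or bidirectional\cite{MA,MC09} data.
They noted that this estimator is not asymptotically efficient, and proposed looking for weights that account for the lag.

The obstacle is correlation between slices.
Oberhofer and Dellago\cite{OD} optimized the weights of each histogram bin, but their solution requires a covariance matrix across time, and in practice it did not improve on the heuristic.
Schemes for recycling tempered samples\cite{Gramacy,Nguyen} use effective sample sizes or mixture weights and leave the correlation out of the optimization.

Other methods gain precision from stronger assumptions.
Fits to unweighted transitions\cite{dTRAM} or displacements\cite{Gullingsrud,Zhang} treat the recorded coordinate as Markovian.
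Virtual escorting\cite{LeeJarzynski} uses the full configuration and the potential, and inference of entropy production\cite{Manikandan} gives only a bound on the free energy when coordinates are hidden.
Work weighting needs none of this information, which is why it suits experiments.

Here, we solve the pooling problem while keeping that generality.
Rewriting the estimator in terms of transitions removes all correlation between slices when the recorded variable is Markovian.
This gives the minimum variance and the optimal weights (Eqs.~\ref{eq:main} and \ref{eq:weights}).
We construct an estimator that attains this variance, bound its loss for non-Markovian data, and show that no equally general estimator does better.
We then treat bidirectional data and Brownian pulling, and show in two solvable models that the gain over earlier weights can be arbitrarily large.

\section{Theory}

Let $x$ be the configuration of a system and $z=z(x)$ the recorded variable.
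The reduced potential at time $t\in\{0,\ldots,T\}$ is $u_t(x)=u_b(x)+v_t(z)$, where only the bias $v_t$ is known.
The choice $z=x$ covers general protocols.
The equilibrium density of $z$ is
\begin{equation}
\pi_t(z)=Z_t^{-1}\mu(z)e^{-v_t(z)},\qquad \mu=e^{-g},
\end{equation}
where $g$ is the PMF.
The system starts in equilibrium, and $x_{t+1}$ is generated from $x_t$ by a Markov move that preserves $e^{-u_t}$.
The process $z_t$ need not itself be Markovian.
Its actual density is denoted by $\rho_t$.
Biases, observables, and test functions are bounded throughout this section, and unmarked integrals run over $z$.

Define the work $w_t=\sum_{s=1}^t[v_s(z_s)-v_{s-1}(z_s)]$ and the weight $W_t=(Z_0/Z_t)e^{-w_t}$, so that $W_{t+1}=W_t\,\pi_{t+1}(z_{t+1})/\pi_t(z_{t+1})$.
Under the weight $W_t$, the configuration $x_t$ is in equilibrium,\cite{Crooks,Neal} and the next move keeps it there.
Hence,
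\begin{equation}
E[W_tf(z_t)]=\int\pi_tf,\qquad E[W_t\,c(z_t,z_{t+1})]=0\quad(c\in\mathcal C).
\label{eq:identity}
\end{equation}
Here $\mathcal C$ is the space of differences $c(z,z')=\phi(z')-\phi(z)$.
If the moves are known to obey detailed balance, $\mathcal C$ is enlarged to all antisymmetric functions.
Our derivations cover both cases.

Suppose that a change $\mu\to\mu(1+\epsilon h)$ changes the quantity of interest $\theta$ by $\epsilon\int bh+O(\epsilon^2)$.
We call $b$ the \emph{response} of $\theta$; it satisfies $\int b=0$.
For a target state $\pi_*$ with bias $v_*$, the average $\theta=\int\pi_*A$ has $b=\pi_*(A-\theta)$, and the free energy $\theta=-\ln(Z_*/Z_0)$ has $b=\pi_0-\pi_*$.
Central moments, the metric tensor, and quadrature formulas for thermodynamic length follow by the chain rule.

Let $\mathcal E$ denote the mean over $N$ independent trajectories.
An estimator has \emph{influence function} $\Phi$ if $E[\Phi]=0$ and $\hat\theta-\theta=\mathcal E[\Phi]+o_p(N^{-1/2})$.
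Then $\sqrt N(\hat\theta-\theta)$ is asymptotically normal with variance $E[\Phi^2]$.

\subsection{Multiple time-slice estimators}

A \emph{pooled sum} with response $b$ is a path functional
\begin{equation}
\Phi=\sum_{t=0}^TW_tf_t(z_t)+\sum_{t=0}^{T-1}W_t\,c^0_t(z_t,z_{t+1}),
\qquad \sum_{t=0}^T\pi_tf_t=b,\quad c^0_t\in\mathcal C.
\label{eq:pooled}
\end{equation}
The estimators of Ref.~\onlinecite{MC} use weights with $\sum_t\alpha_t(z)=1$:
\begin{equation}
\hat\theta=\frac{\sum_t\mathcal E[e^{-w_t}(\alpha_te^{v_t-v_*}A)(z_t)]}{\sum_t\mathcal E[e^{-w_t}(\alpha_te^{v_t-v_*})(z_t)]}.
\label{eq:MIS}
\end{equation}
The denominator estimates $Z_*/Z_0$, and the balance heuristic is $\alpha_t\propto\pi_t$.

Linearization shows that the influence functions are pooled sums with $c^0_t=0$.
For an average $f_t=\alpha_tb/\pi_t$, and for a free energy $f_t=\delta_{t0}-\alpha_t\pi_*/\pi_t$.
Estimating parameters inside $\alpha_t$, such as the $Z_t$, has no first-order effect, because all weights give $E[\Phi]=0$.
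Thus no choice of weights, signed or not, has a variance below
\begin{equation}
V^*=\inf\{E[\Phi^2]:\ \Phi\text{ is a pooled sum with response }b\}.
\end{equation}

\subsection{Optimal weights}

Define the work-weighted transition kernel $K_t$ and the density $m_t$ by
\begin{equation}
E[W_tF(z_t,z_{t+1})]=\int\pi_tK_tF,\qquad E[W_t^2f(z_t)]=\int m_tf,
\end{equation}
where $(K_tF)(z)=\int K_t(z,dz')F(z,z')$.
If $z_t$ is Markovian, $K_t$ is its ordinary transition kernel.
The \emph{effective density} of slice $t$ is
\begin{equation}
\eta_t(z)=\frac{\pi_t(z)^2}{m_t(z)}=\rho_t(z)\,\frac{E[W_t\mid z_t=z]^2}{E[W_t^2\mid z_t=z]}\le\rho_t(z).
\end{equation}

We first rearrange Eq.~\ref{eq:pooled}, in the manner of martingale control variates.\cite{Henderson}
Start from $\gamma_T=f_T$ and define, backward in time,
\[
\phi_t=\gamma_{t+1}\pi_{t+1}/\pi_t,\qquad
c_t(z,z')=c^0_t(z,z')+\phi_t(z')-\phi_t(z),\qquad
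\gamma_t=f_t+\phi_t+K_tc_t .
\]
Since $W_{t+1}\gamma_{t+1}(z_{t+1})=W_t\phi_t(z_{t+1})$, we have
$W_t(f_t+c^0_t)+W_{t+1}\gamma_{t+1}=W_t\gamma_t+W_t(c_t-K_tc_t)$.
We also have $\pi_t\gamma_t=\pi_tf_t+\pi_{t+1}\gamma_{t+1}+\pi_tK_tc_t$.
Summing both relations over $t<T$ and writing $h=\gamma_0$ gives
\begin{equation}
\Phi=h(z_0)+\sum_{t<T}W_t\psi_t(z_t,z_{t+1}),\qquad
\psi_t=c_t-K_tc_t,\qquad
\pi_0h=b+\sum_{t<T}\pi_tK_tc_t .
\label{eq:normal}
\end{equation}
Conversely, any $c_t\in\mathcal C$ in Eq.~\ref{eq:normal} give a pooled sum with response $b$.
By Eq.~\ref{eq:identity}, $\int\pi_0h=0$.

If $z_t$ is Markovian, each $W_t\psi_t$ has mean zero given $z_0,\ldots,z_t$.
The terms of Eq.~\ref{eq:normal} are then uncorrelated, however slow the relaxation, and $E[\Phi^2]$ equals
\begin{equation}
Q=\int\pi_0h^2+\sum_{t<T}\int m_tK_t(\psi_t^2).
\label{eq:Q}
\end{equation}

We now minimize $Q$, which is defined for any dynamics.
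It is the squared Hilbert norm of the tuple $(h,\psi_0,\ldots,\psi_{T-1})$, and the tuples allowed by Eq.~\ref{eq:normal} form an affine subspace.
Define the information in a trial function $k\in L^2(\pi_0)$ as
\begin{equation}
I(k)=\Var_{\pi_0}k+\sum_{t<T}I_t(k),\qquad
I_t(k)=\sup_{c\in\mathcal C}\left\{-2\int\pi_tk\,K_tc-\int\frac{\pi_t^2}{\eta_t}K_t[(c-K_tc)^2]\right\}.
\label{eq:info}
\end{equation}
Adding a constant to $k$ has no effect, so let $\int\pi_0k=0$.
For every allowed tuple,
\[
2\int bk=2\int\pi_0hk-2\sum_t\int\pi_tk\,K_tc_t\le Q+I(k).
\]

From now on, let $(h,\psi_t)$ be the point of least norm in the closure of the affine subspace.
It is orthogonal to the variation of each $c_t$:
\begin{equation}
\int\pi_th\,K_tc+\int m_tK_t(\psi_tc)=0\qquad(c\in\mathcal C).
\label{eq:orth}
\end{equation}
Substituting this into Eq.~\ref{eq:info} and completing the square gives $I_t(h)=\int m_tK_t(\psi_t^2)$, so $I(h)=\inf Q$.
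The inner product of the least-norm point with any allowed tuple also equals $\inf Q$.
The tuple with all $c_t=0$ thus gives $\int bh=\inf Q$.
We conclude that \emph{for Markovian $z_t$, on any state space,}
\begin{equation}
V^*=\max_k\left\{2\int bk-\Var_{\pi_0}k-\sum_{t<T}I_t(k)\right\}=\int bh .
\label{eq:main}
\end{equation}
The slices contribute additively, each through $\pi_t$, $K_t$, and $\eta_t$ alone.

For finitely many bins, positive $K_t$, and $\mathcal C$ the space of differences, the solution is a matrix formula.
Put $H_t=(1-K_t)^\T\diag(\pi_t)$ and $\Gamma_t=\diag(K_t^\T m_t)-K_t^\T\diag(m_t)K_t$.
The expression in braces in Eq.~\ref{eq:info} is $2\phi^\T H_tk-\phi^\T\Gamma_t\phi$.
With $+$ denoting the pseudoinverse, the optimum is therefore
\begin{equation}
\begin{gathered}
h=\Big[\diag(\pi_0)+\sum_{t<T}H_t^\T\Gamma_t^+H_t\Big]^{-1}b,\qquad \phi_t=\Gamma_t^+H_th,\\
\pi_tf_t=\pi_{t-1}\phi_{t-1}-\pi_tK_t\phi_t ,
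\end{gathered}
\label{eq:weights}
\end{equation}
where $\pi_{-1}\phi_{-1}$ stands for $\pi_0h$ and $\phi_T=0$.
For an average, the optimal weights in Eq.~\ref{eq:MIS} are $\alpha_t=\pi_tf_t/b$ wherever $b\neq0$.
They may be negative.

\subsection{Weighted transition estimator}

The optimum can be attained without evaluating these weights.
Let $z$ take finitely many values, with every path having positive probability.
We do not assume that $z_t$ is Markovian.
From the trajectories $n=1,\ldots,N$, form
\begin{equation}
\hat K_t(z,z')=\frac{\sum_ne^{-w^n_t}1[z^n_t=z,\,z^n_{t+1}=z']}{\sum_ne^{-w^n_t}1[z^n_t=z]},\qquad
n_t(z)=\frac{\big(\sum_ne^{-w^n_t}1[z^n_t=z]\big)^2}{\sum_ne^{-2w^n_t}1[z^n_t=z]} .
\label{eq:counts}
\end{equation}
The count $n_t(z)$ is Kish's effective sample size\cite{Kish} within one bin, and $n_t/N\to\eta_t$.
Let $(\tilde\mu,\tilde K_t)$ maximize
\begin{equation}
\sum_n\ln\pi_0(z^n_0)+\sum_{t<T}\sum_{z,z'}n_t(z)\hat K_t(z,z')\ln K_t(z,z')
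\label{eq:likelihood}
\end{equation}
over normalized $\mu$ and stochastic matrices with $\int\pi_tK_tc=0$ for all $c\in\mathcal C$.
Every estimate $\tilde\theta$ is computed from the same $\tilde\mu$.
Under detailed balance, the second term has the form of the dTRAM likelihood of Wu \emph{et al.},\cite{dTRAM} with Eq.~\ref{eq:counts} replacing the raw counts.

To find the error, note that Eq.~\ref{eq:likelihood} is, up to a constant, minus a sum of relative entropies with coefficients of order $N$.
The true $(\mu,K_t)$ is feasible by Eq.~\ref{eq:identity}, and there this sum is $O_p(1)$.
It is no larger at the maximizer.
By Pinsker's inequality, the maximizer is therefore within $O_p(N^{-1/2})$ of the truth.

The constraints are linear in $\mu$ and $S_t(z,z')=\mu(z)e^{-v_t(z)}K_t(z,z')$, and the overall scale is irrelevant.
By Eq.~\ref{eq:orth}, they are preserved by the fixed direction
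\[
\delta\mu=\mu h,\qquad \delta S_t=S_t\,[h(z)+(\pi_t/\eta_t)(z)\,\psi_t(z,z')],
\]
built from the true quantities.
At the truth, this direction has $\delta\ln\pi_0=h$ and $\delta\ln K_t=\pi_t\psi_t/\eta_t$.
The derivative of Eq.~\ref{eq:likelihood} along it vanishes at the maximizer.
Subtract the normalization identities $\int\tilde\pi_0\,\delta\ln\tilde\pi_0=0$ and $\tilde K_t(\delta\ln\tilde K_t)=0$, and replace the coefficients of the resulting $O_p(N^{-1/2})$ differences by their limits.
This gives
\begin{equation}
\mathcal E[h(z_0)]-\int\tilde\pi_0h+\sum_t\int\pi_t(\hat K_t-\tilde K_t)c_t=O_p(N^{-1}),
\label{eq:score}
\end{equation}
where the $c_t$ minimize $Q$.

Write $k=\ln(\tilde\mu/\mu)$.
Up to terms of order $O_p(N^{-1})$,
\[
\int\tilde\pi_0h=\int\pi_0hk,\quad
\int\pi_t(\hat K_t-K_t)c_t=\mathcal E[W_t\psi_t],\quad
\int\pi_t(\tilde K_t-K_t)c_t=-\int\pi_tk\,K_tc_t .
\]
The last relation is the linearized constraint.
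By Eq.~\ref{eq:normal}, Eq.~\ref{eq:score} becomes $\int bk=\mathcal E[\Phi^\circ]+O_p(N^{-1})$, where $\Phi^\circ$ is the pooled sum that minimizes $Q$.
The left side is $\tilde\theta-\theta$ to the same order, so $\tilde\theta$ has influence function $\Phi^\circ$.

It remains to compare $\Phi^\circ$ with the true optimum.
On the space of centered pooled sums, write $Q=\langle\Phi,\Phi\rangle$ and $E[\Phi^2]=\langle\Phi,\Sigma\Phi\rangle$.
Let $\kappa$ be the condition number of $\Sigma$.
For any $\Phi$ with response $b$,
\[
\langle\Phi^\circ,\Phi^\circ\rangle^2=\langle\Phi^\circ,\Phi\rangle^2\le\langle\Phi^\circ,\Sigma^{-1}\Phi^\circ\rangle\,E[\Phi^2].
\]
Kantorovich's inequality\cite{Horn} bounds $\langle\Phi^\circ,\Sigma\Phi^\circ\rangle\langle\Phi^\circ,\Sigma^{-1}\Phi^\circ\rangle$ by $\langle\Phi^\circ,\Phi^\circ\rangle^2(1+\kappa)^2/(4\kappa)$.
Hence, \emph{for arbitrary hidden dynamics, $\tilde\theta$ is consistent and asymptotically normal, with a variance $V$ satisfying}
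\begin{equation}
V^*\le V\le\left[1+\frac{(\kappa-1)^2}{4\kappa}\right]V^* .
\label{eq:kappa}
\end{equation}
\emph{If $z_t$ is Markovian, then $\kappa=1$ and $V=V^*$.}
Weak memory costs efficiency only at second order in $\kappa-1$.

\subsection{Efficiency bound}
\label{sec:bound}

Estimators of other forms cannot improve on $V^*$.
We first use the standard tilting argument for moment conditions.\cite{Chamberlain}
Suppose $V^*>0$ is attained by a bounded pooled sum $\Phi^*$, as it is for finitely many bins.
Then $\Phi^*$ is orthogonal to all pooled sums with zero response.
These include $W_tc$ and $W_tf(z_t)-(\pi_tf/\pi_0)(z_0)$.

Let $P$ be the law of the recorded path, $P_\epsilon=(1+\epsilon\Phi^*)P$, and $h^*(z)=E[\Phi^*\mid z_0=z]$.
Orthogonality gives
\[
E_\epsilon[W_tf(z_t)]=\int\pi_t(1+\epsilon h^*)f,\qquad E_\epsilon[W_tc]=0 .
\]
Thus $P_\epsilon$ obeys Eq.~\ref{eq:identity} exactly, with $\mu$ replaced by $\mu(1+\epsilon h^*)$.
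At $\epsilon=0$, the Fisher information of this family and the derivative $d\theta_\epsilon/d\epsilon=\int bh^*$ both equal $V^*$.
The local asymptotic minimax theorem\cite{Vaart} bounds the risk by the squared derivative divided by the information.
So, \emph{for every estimator,}
\begin{equation}
\lim_{r\to\infty}\liminf_{N\to\infty}\sup_{|\epsilon|\le r/\sqrt N}N\,E_\epsilon[(\hat\theta-\theta_\epsilon)^2]\ge V^* .
\label{eq:minimax}
\end{equation}

For finitely many bins, these alternatives are systems of the kind we consider, because any path law $P$ obeying Eq.~\ref{eq:identity} can be produced with one hidden coordinate.
Take $x=(z,y)$ with $y\in[0,1)$ and $u_b(x)=g(z)$.
We construct piecewise constant maps $\Psi_t$ from configurations to paths, such that entry $t$ of $\Psi_t(z,y)$ is $z$ and $\Psi_t$ carries the measure $\pi_t(z)dy$ to $W_tP$.
For $\Psi_0$, divide the interval over each $z$ among the paths starting there, in proportion to $P$.

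Given $\Psi_t$, let $X_{zz'}$ be the set of configurations whose path moves from $z$ to $z'$ at step $t$.
Its mass is $\pi_t(z)K_t(z,z')$, and by Eq.~\ref{eq:identity} these masses sum over $z$ to $\pi_t(z')$.
Hence there is a measure-preserving, piecewise linear bijection $U_t$ that sends each $X_{zz'}$ into the interval over $z'$.
If $\mathcal C$ contains all antisymmetric functions, $X_{zz'}$ and $X_{z'z}$ have equal mass.
We then let $U_t$ be an involution that exchanges them, so that detailed balance holds.
The map $\Psi_{t+1}=\Psi_t\circ U_t^{-1}$ has the required properties, since $W_{t+1}/W_t=\pi_{t+1}/\pi_t$ at $z_{t+1}$.
Under the dynamics $x_{t+1}=U_t(x_t)$, the recorded path is $\Psi_0(x_0)$, which has law $P$.

\subsection{Bidirectional estimators}

Now let $z_t$ be a Markov chain on finitely many bins, with positive kernels and detailed balance.
Fixed fractions $\nu_f$ and $\nu_r$ of the $N$ trajectories follow the forward and reverse protocols.
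After time reversal, the latter have law $P_r=W_TP_f$.\cite{Crooks}
We alternate two operations on a pair of normalized path weights $(p_f,p_r)$, starting from the empirical frequencies.

The first is the \emph{reweighting} of Minh and Adib,\cite{MA}
\[
p_f'=\frac{\nu_fp_f+\nu_rp_r}{\nu_f+\nu_r\hat W_T},\qquad p_r'=\hat W_Tp_f',
\]
where the constant in $\hat W_T\propto e^{-w_T}$ is fixed by normalization.

The second is a \emph{calibration}.\cite{Deville}
Let $\mathcal N$ be the known space of sums $\sum_te^{-w_t}c_t$ with $c_t\in\mathcal C$.
By telescoping, it contains $e^{-w_t}f(z_t)-(e^{v_0-v_t}f)(z_0)$.
A positive path law therefore obeys Eq.~\ref{eq:identity}, for some $\mu$, exactly when all members of $\mathcal N$ have mean zero.
Choose $s\in\mathcal N$ so that
\[
\hat Q(s,F)=-\textstyle\sum_{\rm paths}p_fF\qquad\text{for all }F\in\mathcal N,
\]
where $\hat Q$ is the bilinear form of Eq.~\ref{eq:Q} with consistent estimates of $\pi_t$, $K_t$, and $m_t$.
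Replace $p_f$ by $p_f(1+s)$ and normalize.
Treat $p_r$ in the same way, using the reverse process in its own time order.

Write the weights as $P_f(1+\xi_f)$ and $P_r(1+\xi_r)$, and use the norm $\|\xi\|^2=\nu_fE_f[\xi_f^2]+\nu_rE_r[\xi_r^2]$.
For the raw data, $\sqrt N\xi$ is asymptotically a standard Gaussian vector in this norm.
To first order, both operations are orthogonal projections.
Reweighting makes $\xi_f-\xi_r$ constant and conserves $\nu_fp_f+\nu_rp_r$, so it is the projection $\mathsf R$ onto pairs with constant difference.
Calibration is the projection $\mathsf C$ that removes the components in $\mathcal N$ and in its reverse analogue, because $Q$ is the true covariance.

Let $\hat\theta_j$ be Eq.~\ref{eq:MIS} evaluated with $p_f$ after one reweighting and $j$ rounds of calibration and reweighting.
Then $\hat\theta_0$ is the bidirectional estimator of Ref.~\onlinecite{MC}.
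If $\chi$ is the gradient of Eq.~\ref{eq:MIS} with respect to $\xi$, the asymptotic variances are
\begin{equation}
V_j=\|(\mathsf R\mathsf C)^j\mathsf R\chi\|^2 .
\end{equation}
Projections do not increase norms, so $V_{j+1}\le V_j$.
In finite dimensions, alternating projections converge geometrically to the projection $\chi_\infty$ of $\chi$ onto the intersection of their ranges.

The law $P_f(1+\epsilon\chi_{\infty,f})$ gives mean zero to all of $\mathcal N$.
By Sec.~\ref{sec:bound}, it is produced by a system with detailed balance, whose reverse law then has score $\chi_{\infty,r}$.
The information per trajectory and $d\theta_\epsilon/d\epsilon$ both equal $\|\chi_\infty\|^2$, so Eq.~\ref{eq:minimax} holds with this value.
Thus \emph{the variances $V_j$ decrease from that of Minh and Chodera to the bidirectional efficiency bound.}

\subsection{Application to single-molecule pulling experiments}

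For Brownian motion, the solution is simpler still.
Let the extension $z\in[0,L]$ be recorded continuously for $0\le t\le T$ and obey
\begin{equation}
dz=-D(g'+v_t')\,dt+\sqrt{2D}\,dB_t,
\label{eq:sde}
\end{equation}
with reflecting walls and known $D$.
Primes now denote derivatives in $z$.
We assume that $g$, $v$, and $b$ are smooth.
Then $W_t$ and $m_t$ are bounded above and away from zero.
Because $m_t$ solves a uniformly parabolic equation with compatible no-flux data, it is continuously differentiable, once in $t$ and twice in $z$.
Pooled sums are now integrals $\int W_tf_t(z_t)dt$ plus finitely many single-slice terms.

Define a conductance $C$, and let $h$ solve the Sturm--Liouville problem
\begin{equation}
C(z)=\frac D2\int_0^T\eta_t(z)\,dt,\qquad \pi_0h-(Ch')'=b,\qquad h'(0)=h'(L)=0 .
\label{eq:SL}
\end{equation}
With $a_t=\pi_th'/(2m_t)$, consider
\begin{equation}
\Phi^*=h(z_0)+\sqrt{2D}\int_0^TW_ta_t(z_t)\,dB_t .
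\label{eq:phistar}
\end{equation}
Whenever $\gamma_t'$ vanishes at the walls, It\^o's formula gives
\begin{equation}
d[W_t\gamma_t(z_t)]=\frac{W_t}{\pi_t}\left[\partial_t(\pi_t\gamma_t)+D(\pi_t\gamma_t')'\right]dt+\sqrt{2D}\,W_t\gamma_t'\,dB_t .
\label{eq:ito}
\end{equation}
Taking $\gamma_t(z)=\int_0^za_t$ shows that $\Phi^*$ is a bounded pooled sum with response $\pi_0h-(Ch')'=b$.

Next, take a smooth $f$ supported away from the walls.
Solve backward from $\gamma_s=f$ so that the bracket in Eq.~\ref{eq:ito} vanishes.
The It\^o isometry and integration by parts give
\[
E[\Phi^*W_sf(z_s)]=\int\pi_0h\gamma_0+D\int_0^sdt\int\pi_th'\gamma_t'=\int\pi_shf .
\]
This extends by approximation to bounded $f$.
So $E[\Phi^*\Phi]=\int bh=E[\Phi^{*2}]$ for every pooled sum with response $b$, and $\Phi^*$ is optimal.
With $J(z)=\int_0^zb$, we obtain
\begin{equation}
V^*=\int bh=\int(\pi_0h^2+Ch'^2)\le\int\frac{J^2}{C}.
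\label{eq:resistance}
\end{equation}
The inequality follows from $\int bh=-\int Jh'$ by Cauchy--Schwarz.
As $\Phi^*$ is bounded, Eq.~\ref{eq:minimax} holds here too, over path laws obeying the reweighting identity.

To attain $V^*$, we pool displacements.
Divide the interval into open bins $j$ of width $\Delta$, with indicators $1_j^n=1_j(z^n_t)$.
Define
\begin{equation}
\begin{gathered}
r_{tj}=\frac{\sum_nW^n_t1^n_j}{\sum_n(W^n_t)^21^n_j},\qquad
\omega^n_{tj}=r_{tj}W^n_t1^n_j,\qquad
\tau_j=\frac D2\int_0^T\sum_n\omega^n_{tj}\,dt,\\
\hat s_j=-\frac1{2\tau_j}\sum_n\int_0^T\omega^n_{tj}\,[dz^n_t+Dv_t'(z^n_t)\,dt],
\end{gathered}
\label{eq:force}
\end{equation}
with It\^o integrals, and $r_{tj}=1$ for an empty bin.
The unknown $Z_t$ cancels from $\omega$.
By Eq.~\ref{eq:sde},
\[
\hat s_j=\bar s_j-M_j/\tau_j,\qquad M_j=\sqrt{D/2}\,\sum_n\int_0^T\omega^n_{tj}\,dB^n_t,
\]
where $\bar s_j$ is a weighted average of $g'$ over bin $j$.
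If the force also depends on hidden coordinates, work weighting restores their equilibrium distribution.
In that case $\hat s_j$ still converges to such an average as $N\to\infty$.

For Eq.~\ref{eq:sde}, error bars are available at every $N$, although the weights come from the same data.
Since $\sum_n(\omega^n_{tj})^2=\sum_n\omega^n_{tj}$, the $M_j$ are orthogonal martingales whose quadratic variations are exactly the bounded quantities $\tau_j$.
Hence $E\exp\sum_j(\lambda_jM_j-\lambda_j^2\tau_j/2)=1$.
Following the method of mixtures,\cite{Pena} average over independent centered normal $\lambda_j$ of fixed variance $1/a$ and apply Markov's inequality.
\emph{With probability at least $1-\delta$, for any $N$ and any dissipation,}
\begin{equation}
\sum_j\frac{\tau_j^2}{\tau_j+a}(\hat s_j-\bar s_j)^2\le2\ln\frac1\delta+\sum_j\ln\left(1+\frac{\tau_j}a\right).
\label{eq:finite}
\end{equation}
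Bins that are never visited are omitted.

Finally, we include the initial equilibrium samples.
Let $\tilde g$ maximize the concave function
\begin{equation}
\sum_n\ln\pi_0(z^n_0)-\frac12\sum_j\tau_j(s_j-\hat s_j)^2
\label{eq:fit}
\end{equation}
over continuous profiles with slope $s_j$ in bin $j$.
\emph{If $\Delta$ is of order $N^{-1/3}$, the estimate $\tilde\theta$ computed from $\tilde g$ has influence function $\Phi^*$.}
We verify this in three steps, using $(N\Delta)^{-1/2}=O(\Delta)$ and $\Delta^2=o(N^{-1/2})$.

First, consider the weights.
After division by $N\Delta$, the numerator and denominator of $r_{tj}$ differ from $\pi_t$ and $m_t$ by $O(\Delta)$ in root mean square (rms), uniformly in time and position.
Since $r_{tj}$ is bounded, it follows that $r_{tj}-\pi_t/m_t$ is $O(\Delta)$ in rms.
The same then holds for $\hat C-C$, where $\hat C=\tau_j/(N\Delta)$ in bin $j$.
There are $O(1/\Delta)$ bins, so $\hat C\to C$ uniformly in probability.

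Let $s^0_j$ be the uniform average of $g'$ over bin $j$.
The sum $\sum_nW^n_t1^n_j[g'(z^n_t)-s^0_j]$ has mean and variance $O(N\Delta^3)=O(1)$.
Hence $\tau_j(\bar s_j-s^0_j)$ is $O(1)$ in rms, and $N^{-1}\sum_j\tau_j|\bar s_j-s^0_j|=O_p(\Delta^2)$.

Second, let $\hat g$ be the profile with slopes $\hat s_j$.
Because $E[M_j^2]=O(N\Delta)$, we have $\|\hat g'-g'\|_2=O_p(\Delta)$.
Compare Eq.~\ref{eq:fit} at $\tilde g$ and $\hat g$, and use the concavity of its first term.
This gives
\[
\frac12\int\hat C(\tilde g'-\hat g')^2\le\|F_N-\hat F\|_2\,\|\tilde g'-\hat g'\|_2 ,
\]
where $F_N$ is the empirical distribution function of $z_0$ and $\hat F$ is the one implied by $\hat g$.
These differ by $O_p(\Delta)$.
So the error $e=\tilde g-g$, normalized by $e(0)=0$, has $\|e'\|_2+\|e\|_\infty=O_p(\Delta)$.

Third, differentiate Eq.~\ref{eq:fit} along the piecewise linear interpolant of $h$.
This interpolant is within $O(\Delta^2)$ of $h$, and its slopes $h_j$ are within $O(\Delta)$ of $h'$.
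Substituting $\tau_j(s_j-\hat s_j)=\tau_j(s_j-s^0_j)-\tau_j(\bar s_j-s^0_j)+M_j$ and using the preceding bounds, we find
\[
\mathcal E[h(z_0)]+\int(\pi_0he+Ch'e')+\frac1N\sum_jh_jM_j=O_p(\Delta^2).
\]
By Eq.~\ref{eq:SL}, the integral is $\int be=-(\tilde\theta-\theta)+O_p(\Delta^2)$.
In the last term, replace $r_{tj}h_j$ by $\pi_th'/m_t$.
Their difference is bounded and is $O(\Delta)$ in rms, while bin populations are $O(N\Delta)$ in rms.
By the It\^o isometry and Cauchy--Schwarz, the replacement error has variance $O(\Delta/N)=O(\Delta^4)$.
Therefore $\tilde\theta-\theta=\mathcal E[\Phi^*]+O_p(N^{-2/3})$, as claimed.

\section{Illustrative Examples}

Consider a particle on the real line, with a flat bare potential, dragged by a harmonic trap.
In units where the reduced spring constant and $D$ are one, $v_t=y^2/2$ with $y=z-\ell t$.
The speed $\ell>0$ is also the steady lag, measured in trap widths.
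We record $0\le t\le2t_*$ and estimate the free energy at $t_*$, for large $t_*$.
As the domain is unbounded, we compare the variances of influence functions directly.

Let $G$ be the standard normal density and $\bar G$ its upper tail, and put $\ell_t=\ell(1-e^{-t})$.
The process $y_t$ is Gaussian with mean $-\ell_t$ and covariance $e^{-|t-s|}$.
The variable $\ln W_t=\ell\int_0^ty_s\,ds$ has variance $\sigma_t^2=2\ell^2(t-1+e^{-t})$ and covariance $\ell_t$ with $y_t$.
Therefore,
\[
\rho_t=G(y+\ell_t),\qquad m_t=e^{\sigma_t^2}G(y-\ell_t),\qquad \eta_t=e^{\ell_t^2-\sigma_t^2}G(y+\ell_t).
\]
Write $\sigma_*=\sigma_{t_*}$ and $\zeta=z-\ell t_*$.
At fixed $\zeta$ and $y$, as $t_*\to\infty$,
\begin{equation}
e^{\sigma_*^2}\eta_t\to e^{\ell^2-2\ell\zeta}\,G(y-\ell),\qquad
e^{\sigma_*^2}C\to\frac{e^{\ell^2-2\ell\zeta}}{2\ell}.
\label{eq:lead}
\end{equation}
At a given position, Eq.~\ref{eq:force} weights the slices in proportion to $\eta_t$.
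These weights peak at $y=+\ell$, whereas the particles are concentrated at $y=-\ell$.
The best data come from particles that arrive before the trap does, because less work has been dissipated by then.

Integrating the slopes of Eq.~\ref{eq:force} with exact weights corresponds to Eq.~\ref{eq:phistar} without its first term and with $h'$ replaced by $-J/C$.
By the It\^o isometry, its variance is $V_{\rm force}=\int J^2/C$.
Here $J=\bar G(\zeta)-\bar G(z)\to\bar G(\zeta)$, and integration by parts gives
\begin{equation}
e^{-\sigma_*^2}V_{\rm force}\to e^{-\ell^2}\int2\ell e^{2\ell\zeta}\bar G(\zeta)^2d\zeta
=2e^{-\ell^2}\int e^{2\ell\zeta}G\bar G\,d\zeta=e^{\ell^2}\erfc\ell .
\label{eq:erfc}
\end{equation}
To justify the limit, bound $C$ below using one unit of time, starting when the trap is nearest to $z$ during $[0,t_*]$.
Up to constants depending on $\ell$, $e^{-\sigma_*^2}J^2/C$ is then at most $\bar G(\zeta)^2/G(\zeta+\ell)$ for $\zeta>0$, and $e^{2\ell\zeta}$ for $0\le z\le\ell t_*$.
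The region $z<0$ contributes $O(e^{-\sigma_*^2})$, so dominated convergence applies.

Jarzynski's single-slice estimator has variance $e^{\sigma_*^2}-1$.
Equation~\ref{eq:erfc} improves on it at every speed, by a factor that grows as $\sqrt\pi\,\ell$.

Now consider Eq.~\ref{eq:MIS} with the balance heuristic $\alpha_t\propto\pi_t$, or with weights matched to the lag, $\alpha_t\propto\rho_t$.
Near $t_*$, $\alpha_t\to\ell G(y-d)$ with $d=0$ or $d=-\ell$, respectively.
The variance is $V_d=E[Y^2]-1$, where $Y=\int W_t(\alpha_t\pi_*/\pi_t)(z_t)\,dt$.

Take two times $s$ and $t=s+r$ near $t_*$, with $r>0$ and $p=e^{-r}$.
In the limit, the factor $W_sW_te^{d(y_s+y_t)-d^2}$ has mean $\exp[\sigma_s^2+\ell^2(1-p)+2d\ell+d^2p]$.
Weighting by it leaves the covariances unchanged.
It moves the means of $y_s$ and $y_t$ to $\ell(2-p)+d(1+p)$ and $\ell p+d(1+p)$.
With $q=\ell(s-t_*)$, $a=y_s$, and $a'=y_t+\ell r$, the integral over $s$ follows from
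\[
\int e^{2\ell q}G(a+q)G(a'+q)\,dq=(4\pi)^{-1/2}e^{\ell^2-\ell(a+a')-(a-a')^2/4}.
\]
The variables $a\pm a'$ are independent Gaussians with variances $2(1\pm p)$.
Averaging over them and applying Fatou's lemma to the positive integrand of $E[Y^2]$, we obtain
\[
\liminf_{t_*\to\infty}e^{-\sigma_*^2}V_d\ge\frac\ell{\sqrt\pi}\int_0^\infty\frac{dr}{\sqrt{2-p}}
\exp\left[\ell^2(1-r)+pd(d-2\ell)-\frac{\ell^2(2-2p-r)^2}{4(2-p)}\right].
\]
For large $\ell$, rescale $r$ by $\ell^{-2}$ and apply Fatou's lemma again.
Comparison with Eq.~\ref{eq:erfc} gives, for $t_*\to\infty$ followed by $\ell\to\infty$,
\begin{equation}
\frac{V_{\rm balance}}{V_{\rm force}}\ge[1-o(1)]\,e^{\ell^2},\qquad
\frac{V_{\rm lag}}{V_{\rm force}}\ge[1-o(1)]\,\frac{e^{4\ell^2}}4 .
\end{equation}
The balance heuristic is thus exponentially inefficient, and matching the weights to the sampled density does not repair it.

A second model shows that no choice of histogram weights suffices, even with exact covariances.
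Take four equally likely states and $v_t=0$.
During three successive stages of $T/3$ steps, each move redraws the state uniformly within the pair $\{1,2\}$, then $\{2,3\}$, then $\{3,4\}$, and leaves the other states fixed.
We estimate $\theta=\ln[\pi(4)/\pi(1)]$.
Adding the logarithms of the three within-stage population ratios gives an estimator whose influence function is a pooled sum.
The stages contribute uncorrelated errors of variance $24/T$, so $V^*\le72/T$.

A histogram estimator, including those of Refs.~\onlinecite{HS,MC,OD}, uses only visits to states 1 and 4.
Its influence function is $\Phi=\sum_tf_t(z_t)$, with $f_t$ supported on those states.
Let $k=-\frac12$ on $\{1,2\}$ and $k=\frac12$ on $\{3,4\}$, and put
\[
S=k(z_0)+k(z_{2T/3})\,1[z_{T/3}\in\{2,3\}].
\]
The second term has mean zero given the first stage, so $E[S^2]=3/8$.

We claim that $E[S\mid z_t=z]=k(z)$ for $z=1,4$ and all $t$.
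In the first stage this holds because $k$ is conserved, and in the second because states 1 and 4 are frozen.
In the third it holds because $E[S\mid z_{2T/3}]=k(z_{2T/3})$ and $k$ is again conserved.
Hence $E[S\Phi]=k(4)-k(1)=1$, and $E[\Phi^2]\ge8/3$.
Every histogram estimator therefore has at least $T/27$ times the optimal variance.

\section{Discussion}

We have shown that correlations between time slices can be handled exactly without being estimated.
For a Markovian coordinate, the uncorrelated units of data are the transition residuals, and their value is set by the effective density $\eta_t$.
This answers the question about lag raised in Ref.~\onlinecite{MC}.
The sampled density does enter $\eta_t$, but so does the spread of the work weights, which in the harmonic trap reverses the direction of the correction.

The results have limits.
The variance formula holds on general state spaces, but we have constructed estimators only for finitely many bins and for one-dimensional Brownian motion.
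For a coordinate with memory we prove consistency and Eq.~\ref{eq:kappa}, rather than exact efficiency.
Apart from Eq.~\ref{eq:finite}, the guarantees are asymptotic, and we have not tested the estimators numerically.

Our lower bounds concern methods that remain valid when coordinates may be hidden.
They do not restrict methods that take the Markov property or the full potential as known.\cite{dTRAM,Zhang,LeeJarzynski}
The gap between $\eta_t$ and $\rho_t$ measures how much data is spent on robustness.
It would be useful to know how much of it can be recovered from a known bound on the memory time.

\end{document}
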